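\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Hard-core boson behaviour of holes in the $U=\infty$ SU($N$) Hubbard
model\\ and a $1/N$ bound on the stability of the Nagaoka state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long and Zotos observed on small clusters that the holes of the $U=\infty$
Hubbard model are distributed much like hard-core bosons, although their energy
is far higher. We prove such behaviour in the thermodynamic limit, in every
dimension $d\ge2$, for fermions with a large number $N$ of flavours, and we show
that it sets in at a hole density of order $1/N$. In a window above this density
we find the asymptotically exact cost of cancelling the fermionic sign. On the
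square lattice it is $2\pi t/[(\pi-1)N]$ per hole, while the bosonic energy of
the ground-state hole amplitudes is of smaller order. It follows that the
Nagaoka state on this lattice is unstable above the hole density
$(1+o(1))/[2(\pi-1)N]$.
\end{abstract}
\maketitle

We consider the holes of the $t$-model, that is, of the Hubbard model at
$U=\infty$:
\begin{equation}
H=-\sum_{\langle xy\rangle}\sum_{\sigma=1}^{N}
(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.}).
\end{equation}
The lattice is a periodic hypercube of $L^d$ sites with $d\ge2$, the hopping $t$
is the unit of energy, and the tilde forbids more than one fermion on a site.
The spin takes $N\ge2$ values, which we call flavours; electrons have $N=2$.
There are $N_h=\delta L^d$ holes, and the limit $L\to\infty$ is always taken
first.

Two backgrounds compete. In the ferromagnet of Nagaoka's theorem \cite{nag,kt}
the holes move freely, but as spinless fermions, and they pay a Fermi energy. A
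background antisymmetric in the flavours would cancel the fermionic sign, but no
more than $N$ fermions can be antisymmetrised in this way. Long and Zotos
\cite{lz} described the competition by writing
\begin{equation}\label{fact}
\Psi=\sum_\eta\alpha_\eta\Sigma_\eta,\qquad
E=-\sum_{\eta,\eta'}\alpha_\eta\alpha_{\eta'}\re O_{\eta\eta'},\qquad
O_{\eta\eta'}=-\langle\Sigma_{\eta'},H\Sigma_\eta\rangle .
\end{equation}
Here $\eta$ is a configuration of the holes, $\alpha_\eta\ge0$, $\Sigma_\eta$ is
a unit vector with holes at $\eta$, and $\eta'$ differs from $\eta$ by one hop.
The spin overlaps satisfy $|O|\le1$. Replacing them by 1 gives the energy
$E_B[\alpha]\le E$ of hard-core bosons with wavefunction $\alpha$. For $N=2$ on
16 and 18 sites, Ref.~\cite{lz} found $\alpha$ very close to the bosonic ground
state, and attributed the much higher energy to overlaps that are reduced but
nearly uniform. Our aim is to prove a statement of this kind for the infinite
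lattice and to compute the reduction.

Let $\ep_N(\delta)=2d+\lim E/N_h$ be the ground-state energy per hole, counted
from the band bottom. Let $\ep_B$ and $\ep_F$ be the same quantity for hard-core
bosons and for the Nagaoka state, so that $\ep_B\le\ep_N\le\ep_F$ \cite{bcsp}. As
usual $\delta\ep_N(\delta)$ is convex, and so $\ep_N$ is nondecreasing. If $k_F$
is the radius of the ball of volume $(2\pi)^d$, then
$\ep_F\sim\kappa\delta^{2/d}$ at small $\delta$, where $\kappa=dk_F^2/(d+2)$. We
also need
\begin{equation}
f=\frac{2-\varrho}{2+\varrho},\qquad
\varrho=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,
\frac{1-\cos2k_1}{\sum_i(1-\cos k_i)} .
\end{equation}
The number $\varrho$ is the resistance between the sites $\pm e_1$ of $\Z^d$, and
$f\in(0,1)$ is the correlation factor of tracer diffusion by vacancies
\cite{bh}. On the square lattice $\kappa=2\pi$, $\varrho=2-4/\pi$ and
$f=1/(\pi-1)$. Finally, put $I(\delta)=\delta/|\ln\delta|$ for $d=2$ and
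$I(\delta)=\delta$ for $d\ge3$. Constants $C$ depend only on $d$ unless we say
otherwise.

We prove four statements, of which the second is the main one.

i) {\it For all $N$ and $0<\delta<1$ there is a (mixed) state whose hole
distribution is exactly that of the bosonic ground state, and in which every
overlap has $\re O\ge1-CN^{-2/d}$. Hence $\ep_N\le\ep_B+CN^{-2/d}$. As
$N\to\infty$ at fixed $\delta$, every limit of the translation-averaged hole
correlation functions of ground states is that of a translation-invariant ground
state of hard-core bosons with density $\delta$.}

ii) {\it Let $N\to\infty$ with}
\begin{equation}\label{win}
N\delta\to\infty,\qquad N^{2/d}I(\delta)\to0 ;
\end{equation}
{\it on the square lattice this means $1/N\ll\delta\ll(\ln N)/N$. Then}
\begin{equation}\label{main}
\ep_N(\delta)=(f\kappa+o(1))\,N^{-2/d},
\end{equation}
{\it while the hole amplitudes of any ground state obey}
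\begin{equation}\label{amp}
2d+E_B[\alpha]/N_h=o(N^{-2/d}).
\end{equation}
{\it Moreover, with $n(k)=\sum_\sigma\langle\tilde c^\dagger_{k\sigma}\tilde
c_{k\sigma}\rangle$, the function $n(N^{-1/d}k)/(N\delta)$ converges weakly to
the indicator of the ball $|k|\le k_F$.}

iii) {\it Let $\lambda>\lambda_d\equiv[fd/(d+2)]^{d/2}$. For all large $N$ we
have $\ep_N(\delta)<\ep_F(\delta)$ whenever $\lambda/N\le\delta\le1/2$. On the
square lattice $\lambda_2=1/[2(\pi-1)]$.}

iv) {\it Let $P$ be the ground-state expectation of the exchange of the flavours
at $x+e_1$ and $x+e_2$, averaged over the holes $x$ and counted as zero when
either site is empty. For all $N\ge2$ and $0<\delta<1$,}
\begin{equation}\label{cross}
\ep_N(\delta)\ge C^{-1}\min(\delta,1/N)^{2/d},\qquad
1-P\le C(N\delta)^{1/(d+1)},
\end{equation}
{\it whereas $P\to-1$ when $N\delta\to\infty$ and $\delta\to0$.}

We obtain the upper bounds first, and then the lower bounds, which take more
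work.

To build the spin vectors we take $N$ species of auxiliary fermions on a
finite-dimensional one-particle space $\mathcal K$, with creation operators
$a^\dagger_\sigma(w)$, $w\in\mathcal K$. For a family $W$ of vectors $w_y$
attached to distinct sites, define
\begin{equation}
\Omega_W=\prod_y\Big(\sum_\sigma c^\dagger_{y\sigma}a^\dagger_\sigma(w_y)\Big)
|0\rangle,\qquad Z(W)=\|\Omega_W\|^2 .
\end{equation}
The factors commute, so a hop merely attaches one of the vectors to a new site,
without any sign. Since $H$ does not act on the auxiliary fermions, these are
admissible trial states. We write $W+v$ for the family with one more vector. Put
$A(u,v)=N^{-1}\sum_\sigma a_\sigma(u)a^\dagger_\sigma(v)$. When $Z(W)>0$, define
an operator $B_W$ on $\mathcal K$ by letting $\langle u,B_Wv\rangle$ be the
expectation of $A(u,v)$ in $\Omega_W$. Then $0\le B_W\le1$,
${\rm tr}(1-B_W)=|W|/N$, and
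\begin{equation}\label{one}
\langle\Omega_{W+u},\Omega_{W+v}\rangle=NZ(W)\langle u,B_Wv\rangle .
\end{equation}
We need two further properties. If $Z(W+u)>0$, then
\begin{equation}\label{mono}
0\le B_W-B_{W+u}\le1/N .
\end{equation}
For fixed $m$ and unit vectors $u_j,v_j$,
\begin{equation}\label{wick}
\langle\Omega_{W+u_1+\dots+u_m},\Omega_{W+v_1+\dots+v_m}\rangle
=N^mZ(W)\Big[\prod_j\langle u_j,B_Wv_j\rangle+O(N^{-1/2})\Big].
\end{equation}

Both follow from a known property of determinants \cite{mss}. Expanding over the
flavours shows that $Z(W)$ is the coefficient of $\prod z_y$ in
$\det(1+\sum z_y|w_y\rangle\langle w_y|)^N$. Such a determinant has no zero with
all its variables in the upper half plane. This property survives
differentiation (Gauss--Lucas) and setting a variable to zero (Hurwitz), unless
the result vanishes identically. It is therefore shared by the coefficient
$Q(s,t)$ of $\prod z_y$ in the determinant with
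$s|u\rangle\langle u|+t|v\rangle\langle v|$ added. So $\partial_s\ln Q$ at $s=0$,
as a function of $t$ near 0, is real on the real axis and has nonpositive
imaginary part above it. Hence $\partial_s\partial_t\ln Q(0,0)\le0$, which reads
\[
Z(W+u+v)Z(W)\le Z(W+u)Z(W+v).
\]
By (\ref{one}) this says $B_{W+u}\le B_W$. The difference has trace $1/N$, which
gives (\ref{mono}). For a unit vector $v$ the ratio $Z(W+v+v)/Z(W)$ is the
expectation of $N^2A(v,v)^2-NA(v,v)$, so the same inequality bounds the variance
of $A(v,v)$ by $1/N$. By polarisation, each $A(u_j,v_j)$ acts on the normalised
$\Omega_W$ as a number, up to $O(N^{-1/2})$. The left side of (\ref{wick}) is a
sum over $m$ flavour indices. Its terms with distinct indices agree with those
of $N^m\prod_jA(u_j,v_j)$, and the others are a fraction $O(1/N)$ of all terms.
This proves (\ref{wick}).

Now let $F$ be the set of allowed momenta in a ball about the origin, with
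$\theta=L^d/(N|F|)<1$, and let $\overline{k^2}$ be the mean of $k^2$ over $F$. For
real $y$ define the unit vector $w(y)=|F|^{-1/2}(e^{ik\cdot y})_{k\in F}$. Scalar
products of these vectors are real, and
\begin{equation}\label{wd}
\|w(y+D)-w(y)\|^2\le|D|^2\,\overline{k^2}/d .
\end{equation}
Let $W_0$ consist of the $w(y)$ for all sites. Since
$\sum_y|w(y)\rangle\langle w(y)|=\theta N$, a subfamily spanning $r$ dimensions
has at most $Nr$ members. The Rado--Horn theorem \cite{horn} says that a family
with this property splits into $N$ linearly independent sets, so $Z(W_0)>0$. By
translation invariance $B_{W_0}$ is diagonal in $k$, and its eigenvalues $B_k$
have mean $1-\theta$.

This is enough for i). Take $\theta\to1/2$; the finitely many $N$ for which the
ball does not fit in the zone are covered by enlarging $C$. Let $\Sigma_\eta$ be
the normalised state built from the $w(y)$ of the occupied sites. Consider a hop
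from $y$ to $x$, and let $W$ be the family of the other fermions. By (\ref{one}),
$O$ is the cosine of the angle between $w(x)$ and $w(y)$ in the scalar product
defined by $B_W$. By (\ref{mono}), $B_W\ge B_{W_0}$, so both vectors have squared
length at least $1-\theta$ in this product. Therefore
\[
1-\re O\le\frac{\|w(x)-w(y)\|^2}{2(1-\theta)}\le CN^{-2/d}.
\]
We may combine these vectors with the bosonic ground-state amplitudes, which
gives the trial state and the energy bound. The amplitudes of a true ground
state satisfy $E_B[\alpha]\le E$. Any limit of the translation-averaged bosonic
states $\alpha$ thus has density $\delta$ and the minimal energy density, which
completes the proof of i).

The constant in (\ref{main}) requires a backflow around each hole. Seen from a
hole, the other sites form $X=\Z^d\setminus\{0\}$. A jump of the hole by $r$ is
the permutation $V_r$ of $X$ that sends $r$ to $-r$ and every other $y$ to $y-r$.
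Let $\Gamma$ be the group of permutations $g$ of $X$ that agree with a
translation $y\mapsto y-h(g)$ outside a finite set. Then $h(g)$ is the
displacement of the hole, and $\Delta(g,y)=gy-y+h(g)$ is that of the fermion at
$y$. With $U_i=V_{e_i}$ we have, for every vector $a$,
\begin{equation}\label{tracer}
\inf_\chi\sum_{i=1}^d\sum_{y\in X}
|a\cdot\Delta(U_i,y)+\chi(U_iy)-\chi(y)|^2=f|a|^2 ,
\end{equation}
whether $\chi$ ranges over all real functions or over those of finite support.
Indeed, the left side is a quadratic form with cubic symmetry, so we may take
$a=e_1$. By convexity we may take $\chi$ odd in $y_1$. With $\chi(0)=0$ and
$\chi(e_1)=s$, the sum equals $(1+2s)^2-2s^2$ plus the sum of $|\nabla\chi|^2$
over all bonds of $\Z^d$. The infimum of the latter is $4s^2/\varrho$ in both
cases, because free and wired resistances coincide on $\Z^d$ \cite{lp}.
Minimising over $s$ gives $f$.

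For the upper bound in (\ref{main}) we cut the lattice into cubes, each with a
fixed number of holes, so that hopping between cubes has zero expectation. In
this argument $L$ denotes the side of one cube and $N_h=\lceil\delta L^d\rceil$.
Fix $\theta<1$, an integer $J$, and a function $\chi:X\to\mathbb R^d$ of finite
support whose $j$th component nearly minimises (\ref{tracer}) for $a=e_j$. Let
$F$ be $2\pi/L$ times the set of integer points of norm at most $J$, with
$L=\lfloor(\theta N|F|)^{1/d}\rfloor$. As $N\to\infty$ the dimension $|F|$ stays
fixed and $N_h=o(N)$.

The operator $\sum_\sigma a^\dagger_{k\sigma}a_{k\sigma}$ acts on $\Omega_{W_0}$
by projecting each $w(y)$ in turn on the mode $k$. Taking its expectation with
the help of (\ref{one}) and (\ref{mono}) gives
\[
N(1-B_k)=L^d\Big[\frac{B_k}{|F|(1-\theta)}+o(1)\Big],
\]
so $B_k\to1-\theta$ for every $k$. We may now remove $o(N)$ vectors from $W_0$ and
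add $o(N)$ unit vectors, one at a time. By (\ref{one}) and (\ref{mono}), any
family obtained in this way has $Z(W)>0$ and $B_W=1-\theta+o(1)$, uniformly.

We define $\Sigma_\eta$ by attaching $w(y+\sum_{x\in\eta}\chi(y-x))$ to each
occupied site $y$, which is a family of this kind. The amplitudes will vanish
unless the holes are more than $\rho_0$ apart, where $\rho_0-2$ exceeds twice the
range of $\chi$. When a hole hops by $e_i$, the argument of $w$ for the fermion at
relative position $y$ then changes by
\[
D_i(y)=\Delta(U_i,y)+\chi(U_iy)-\chi(y).
\]
Only a bounded number $m$ of fermions is affected. Let $W$ be the family of the
others. By (\ref{wick}), the linear map
$v_1\otimes\dots\otimes v_m\mapsto\Omega_{W+v_1+\dots+v_m}$ is a multiple of an
isometry up to a factor $1+o(1)$. Using (\ref{wd}) and
$\|u/\|u\|-v/\|v\|\|^2\le\|u-v\|^2/(\|u\|\|v\|)$, we find
\[
2-2\re O\le(1+o(1))\frac{\overline{k^2}}{d}\sum_y|D_i(y)|^2 .
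\]
The same bound holds for the reverse hop. Since
$2\alpha_\eta\alpha_{\eta'}\le\alpha_\eta^2+\alpha_{\eta'}^2$, Eq.~(\ref{fact})
gives
\begin{equation}\label{cost}
\frac{E-E_B[\alpha]}{N_h}\le(1+o(1))\frac{\overline{k^2}}{d}
\sum_{i,y}|D_i(y)|^2 .
\end{equation}
By (\ref{tracer}) the last sum is as close to $df$ as we wish.

For the amplitudes we take
$\alpha\propto\prod_ju(x_j)\prod_{j<j'}\varphi(x_j-x_{j'})$. Here $u\le1$ is the
lowest standing wave of the cube, and $\varphi$ rises linearly in $\ln|x|$ from 0
at $|x|=\rho_0$ to 1 at $|x|=\rho_1$. We choose $\rho_1=2\rho_0$ for $d\ge3$ and
$\rho_1=\delta^{-1/4}$ for $d=2$. Because $\delta\rho_1^d\to0$, each added hole
multiplies the squared norm of this product by at least $L^d/C$. In the gradient
terms, which involve one, two or three holes, we bound the remaining factors
containing those holes by 1. This gives
\begin{equation}\label{jas}
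2d+\frac{E_B[\alpha]}{N_h}\le C\Big[L^{-2}+\delta\sum|\nabla\varphi|^2
+\delta^2\Big(\sum|\nabla\varphi|\Big)^2\Big]\le CL^{-2}+C_{\rho_0}I(\delta).
\end{equation}
With $L\to\infty$ this also shows that $\ep_B\le CI(\delta)$ at small $\delta$. In
our cube $L^{-2}=O(J^{-2})(\theta N)^{-2/d}$, and
$\overline{k^2}(\theta N)^{2/d}$ approaches $\kappa$ for large $J$. We add
(\ref{cost}) and (\ref{jas}), let $N\to\infty$ under (\ref{win}), and then let
$J\to\infty$, $\theta\to1$ and $\chi$ approach the infimum. The result is
$\limsup N^{2/d}\ep_N\le f\kappa$.

We turn to the lower bounds, which come from following a single hole. Let $\Psi$
be a ground state and $T=2d+E/N_h$. For each set $A$ of $N_h-1$ sites put
$\psi_A=N_h^{-1/2}\prod_{x\in A}\tilde c^\dagger_{x1}\Psi$. Then
$\psi=\bigoplus_A\psi_A$ is a unit vector made of one-hole states. For these we
use the basis $c_{x1}\prod_yc^\dagger_{y\sigma_y}|0\rangle$ with $\sigma_x=1$. We
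let $g\in\Gamma$ displace the hole by $h(g)$, carry the flavour at relative
position $y$ to $gy$, and multiply by the signature $\sgn g$ of the resulting
permutation of the lattice sites. Only rearrangements of extent much less than
$L$ will occur, so the periodicity plays no part in the relations we use. In this
action $V_r=\sum_{x\sigma}\tilde c^\dagger_{x\sigma}\tilde c_{x+r,\sigma}$. Terms
with $x$ or $x+r$ in $A$ have zero expectation in $\psi_A$, and so
\begin{equation}\label{G}
G(r)\equiv\langle\psi,V_r\psi\rangle=\frac1{N_h}\sum_{x\sigma}
\langle\Psi,\tilde c^\dagger_{x\sigma}\tilde c_{x+r,\sigma}\Psi\rangle,\qquad
T=\sum_i\|U_i\psi-\psi\|^2 .
\end{equation}

The Pauli principle constrains $G$. We have
$\sum_\sigma\langle\{\tilde c_{k\sigma},\tilde c^\dagger_{k\sigma}\}\rangle
=1-\delta+N\delta$, so $0\le n(k)\le1-\delta+N\delta$. Also $n(k)$ is the Fourier
transform of the function equal to $1-\delta$ at the origin and to $\delta G(r)$
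elsewhere. Hence every positive-definite $\Phi$ of bounded support satisfies
\begin{equation}\label{pauli}
-\Phi(0)/\delta\le\sum_{r\ne0}\Phi(r)G(r)\le N\Phi(0).
\end{equation}
We call $r$ odd or even according to $(-1)^r\equiv(-1)^{r_1+\dots+r_d}$. The
function $(-1)^r\Phi(r)$ is positive definite too.

The energy constrains $G$ in the opposite direction. By the solution of the
fifteen puzzle \cite{wil}, closed paths of the hole in a large box produce
exactly the even permutations of the other sites. The $U_i$ therefore generate
the subgroup $\Gamma_0$ on which $\sgn g=(-1)^{h(g)}$. If $|g|$ is the length of
$g$ as a word in the $U_i^{\pm1}$, then $\|g\psi-\psi\|\le|g|\sqrt T$.

Let $Y_i$ be the transposition of $e_i$ and $2e_i$ followed by $U_i$. It fixes
$e_i$, so it describes the hole carrying one fermion along, and
$Y_i^2\in\Gamma_0$. For positive odd $n$,
\begin{equation}\label{trip}
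V_{ne_i}=U_i^{\,n}\,Y_i^{\,1-n}\,U_i^{\,n-1}.
\end{equation}
Both sides send $ne_i$ to $-ne_i$, preserve the order of the other sites on the
axis, and are the same translation off the axis and far along it.

More generally, suppose $g\in\Gamma_0$ has $|h(g)|\le\rho$ and differs from its
translation at no more than $m$ sites, all within distance $\rho$ of the origin.
Then
\begin{equation}\label{len}
|g|\le C_m\rho .
\end{equation}
To see this, note that for any fixed finite set there are words which fix it
pointwise and move the hole by $\pm e_i$. Far from the origin they are
translations. Using them, any three sites within distance $\rho$ can be brought
one after another to three prescribed sites by a word of length $O(\rho)$. So
every 3-cycle of such sites has length $O(\rho)$. Now $h(g)$ is a sum of at most
$2d$ odd vectors along the axes. The product of the corresponding elements
(\ref{trip}), or their inverses, differs from $g$ by an even permutation of a
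bounded number of sites, and (\ref{len}) follows.

We can now prove iv). For odd $r$, Eq.~(\ref{len}) gives
$|G(r)-1|\le C|r|\sqrt T$. Let $s$ be the transposition of $e_1$ and $e_2$, which
acts as minus the exchange of flavours. For even $r$ we have $V_rs\in\Gamma_0$,
so $|G(r)-\langle\psi,s\psi\rangle|\le C|r|\sqrt T$. Each other hole adjacent to
the tagged one contributes at least its probability to $T$, so
$\langle\psi,s\psi\rangle=-P+O(T)$. In (\ref{pauli}) take
$\Phi(r)=\prod_i(1-|r_i|/\rho)_+$ with $\rho$ even. Its sums over odd and over
even sites both equal $\rho^d/2$. The upper bound for $\Phi$ and the lower bound
for $(-1)^r\Phi$ give
\[
1-P\le C\big(N\rho^{-d}+\rho\sqrt T\big),\qquad
1+P\le C\big(\delta^{-1}\rho^{-d}+\rho\sqrt T\big).
\]
Optimising $\rho$ in each, we get
\[
1-P\le C(NT^{d/2})^{1/(d+1)},\qquad 1+P\le C(T^{d/2}/\delta)^{1/(d+1)} .
\]
Their sum gives the energy bound in (\ref{cross}). The first, with
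$\ep_N\le\ep_F\le C\delta^{2/d}$, gives the bound on $1-P$. The second, with
$\ep_N\le C(I(\delta)+N^{-2/d})$ and $I(\delta)=o(\delta^{2/d})$, gives $P\to-1$.

The sharp lower bound needs the best constant in the relation between $G$ and
$T$. Put $\ell=N^{1/d}$. Consider a sequence of ground states with $N\to\infty$,
$N\delta\to\infty$, $L/\ell\to\infty$ and $\ell^2T\to\tau<\infty$. We pass to
subsequences freely, and we shall show that $\tau\ge f\kappa$.

First we show that $G$ has a continuous limit on the odd sites. Let $r\ne r'$ be
odd, with $|r|=O(\ell)$ and $|r'-r|=o(\ell)$. We claim that $G(r')-G(r)\to0$. If
$|r|=o(\ell)$ both values tend to 1, so assume that $|r|$ is of order $\ell$.

For a finite $S\subset X$ let $\Pi_S$ be the average over the even permutations
of $S$. If $|S|=m\ge4$, then
\begin{equation}\label{bessel}
\sum_{y\in S}(\Pi_{S\setminus y}-\Pi_S)\le2 .
\end{equation}
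Indeed, by Frobenius reciprocity these projectors vanish in all irreducible
representations but the standard one, where their sum is $m/(m-1)$. Take for $S$
a progression of $m$ sites with step $r'-r$, containing $r$ and $r'$. By
(\ref{bessel}) it has two consecutive sites $y$ with
$\|(\Pi_{S\setminus y}-\Pi_S)\psi\|^2\le4/(m-1)$. Shifting $S$ by a few steps
conjugates these projectors by a word of length $o(\ell)$, which leaves $\psi$
unchanged in the limit. So we may assume, up to $o(1)$, that the two sites are
$r$ and $r'$.

If $c$ is an even permutation of $S\setminus r$, then $V_rc=gV_r$ with
$|g|=o(\ell)$, by (\ref{len}). Hence
\[
G(r)=\langle\psi,V_r\Pi_{S\setminus r}\psi\rangle+o(1)
=\langle\psi,V_r\Pi_S\psi\rangle+O(m^{-1/2})+o(1),
\]
and likewise for $r'$. If $c$ is an even permutation of $S$ sending $r'$ to $r$,
then $g=V_{r'}c^{-1}V_r^{-1}$ differs from a translation only on $S-r$. So
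$V_{r'}\Pi_S=gV_r\Pi_S$ with $|g|=o(\ell)$. As $m$ is arbitrary, the claim
follows.

By the Arzel\`a--Ascoli argument there is a continuous $\mathcal G$ with
$\mathcal G(0)=1$ such that $G(r)-\mathcal G(r/\ell)\to0$, uniformly over odd $r$
with $r/\ell$ bounded. On the even sites we take a weak limit $\mathcal G_e$, with
$|\mathcal G_e|\le1$. Apply (\ref{pauli}) to $\phi(r/\ell)$ and to
$(-1)^r\phi(r/\ell)$, where $\phi$ is smooth, positive definite and compactly
supported, and divide by $N$. Since $N\delta\to\infty$,
\[
0\le\tfrac12\int\phi\,(\mathcal G_e\pm\mathcal G)\le\phi(0).
\]
By the Bochner--Schwartz theorem, $(\mathcal G_e\pm\mathcal G)/2$ are the Fourier
transforms of functions $0\le\nu_\pm(k)\le1$; we use the measure
$d^dk/(2\pi)^d$. From $|\mathcal G_e|\le1$ we get $\int(\nu_++\nu_-)\le1$, and from
$\mathcal G(0)=1$ we get $\int(\nu_+-\nu_-)=1$. So $\nu_-=0$, and $\mathcal G$ is
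the transform of $\nu_+$, which has mass one. As in the Li--Yau inequality
\cite{ly}, it follows that
\begin{equation}\label{bath}
\int k^2\nu_+\ge\kappa ,
\end{equation}
with equality only for the indicator of $|k|\le k_F$. Note that $\nu_+$ is the
weak limit of $n(k/\ell)/(N\delta)$.

Next we express the curvature of $\mathcal G$ through the motion of the hole. For
$g\in\Gamma_0$ put $b(g)=\ell(g\psi-\psi)$, so that
\begin{equation}\label{coc}
b(gg')=b(g)+g\,b(g'),\qquad\|b(g)\|=O(|g|),\qquad
\sum_i\|b(U_i)\|^2\to\tau .
\end{equation}
Let $g$ be one of the $U_i$ or $Y_i^2$, and decompose $b(g)$ according to the
eigenvalues $e^{i\omega}$ of $g$. We may assume that the distribution of
$\ell\omega$ converges vaguely to a finite measure. If $K\to\infty$ slowly
enough, the weight in $K<\ell|\omega|\le K^4$ then tends to zero. We also take $K$
slow enough that $K^2/\ell\to0$, and that the convergence to $\mathcal G$ has
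error $o(K^{-4})$ for $|r|\le\ell$.

Let $R$ be an odd integer nearest to $\ell/K^2$, and $M=\lfloor R\sqrt K\rfloor$.
Let $\mu$, the drift of $g$, be the part of $b(g)$ with $\ell|\omega|\le K$. We
write $\approx$ for equality up to a vector whose norm tends to zero. Summing the
geometric series in $b(g^n)=\sum_{0\le j<n}g^jb(g)$, and its analogue for $n<0$,
gives
\begin{equation}\label{drift}
g^n\mu\approx\mu,\qquad b(g^n)=n\mu+o(|n|+R),
\end{equation}
uniformly for $|n|\le M$. We call $p_i$ the drift of $U_i$ and $2q_i$ the drift of
$Y_i^2$.

These drifts are insensitive to rearrangements of the fermions. Let
$s\in\Gamma_0$ have $h(s)=0$ and $|s|=O(R)$, and when $g=Y_i^2$ let $s$ fix $e_i$.
We claim that
\begin{equation}\label{inv}
s\mu\approx\mu .
\end{equation}
The support of $s$ lies within distance $O(R)$, and $g^{n}$ translates each of its
points by $-nh(g)+O(1)$. So $s_n=g^{-n}sg^n$ commutes with $s'=s^{\pm1}$ once $|n|$
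exceeds a multiple of $R$. Then (\ref{coc}) gives
\[
(s'-1)b(s_n)=(s_n-1)b(s')=O(R),\qquad
b(s_n)=g^{-n}\big[b(s)+(s-1)b(g^n)\big].
\]
With (\ref{drift}) this yields
$\|(s'-1)g^{-n}(s-1)\mu\|=O(R/|n|)+o(1)$ for $0<|n|\le M$. The same holds with
$s^{-1}$ in place of $s$. Hence $z=(2-s-s^{-1})\mu$ satisfies
$\langle z,g^nz\rangle=O(R/|n|)+o(1)$. Since $M/R\to\infty$, the average
$\bar z=M^{-1}\sum_{0\le n<M}g^nz$ tends to zero. But
$\|(s-1)\mu\|^2=\langle\mu,z\rangle=\langle\mu,\bar z\rangle+o(1)$, which proves
(\ref{inv}).

A simple comparison gives two consequences. Suppose that fixed elements
$g,g'\in\Gamma_0$ have $h(g)=h(g')$, $b(g^R)/R\approx\mu$ and
$b(g'^R)/R\approx\mu'$. Suppose that a bounded vector $\xi$ is invariant, in the
sense of $\approx$, under $g^n$ and $g'^n$ for $|n|\le R$. Then
\begin{equation}\label{comp}
\langle\xi,\mu'-\mu\rangle\to0 .
\end{equation}
Indeed, by (\ref{coc}) the left side is $\langle\xi,b(c)\rangle+o(1)$ with
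$c=g^{-1}g'$. This element has some finite order $j$ and $c\xi\approx\xi$, so
$0=\langle\xi,b(c^j)\rangle=j\langle\xi,b(c)\rangle+o(1)$.

Take first $g'=\gamma g\gamma^{-1}$ and $\mu'=\gamma\mu$, where $\gamma\in\Gamma_0$
is fixed, and fixes $e_i$ if $g=Y_i^2$. The elements $g^{-n}g'^n$ and their
conjugates by $\gamma^{-1}$ are covered by (\ref{inv}). So $\xi=\mu'-\mu$ is
admissible, and $\gamma\mu\approx\mu$. Thus in the limit {\it $p_i$ is invariant
under $\Gamma_0$, and $q_i$ is invariant under the stabiliser of $e_i$.}

Take next $g=U_i^2$, $g'=Y_i^2$ and $\xi=p_i$, which is admissible by (\ref{inv}).
This gives $\langle p_i,q_i-p_i\rangle\to0$. Inserting (\ref{trip}) in
(\ref{coc}), we find
\[
U_i^{-R}\,b(V_{Re_i})/R\approx p_i-q_i+p_i ,
\]
whose norm is therefore $\|q_i\|+o(1)$. On the other hand
$\|b(V_r)\|^2=2\ell^2(1-\re G(r))$. Our choice of $K$ allows us to replace $G$ by
$\mathcal G$ here. As $R/\ell\to0$, Fatou's lemma gives
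\begin{equation}\label{curv}
\int k^2\nu_+\le\lim\sum_i\|q_i\|^2 .
\end{equation}

It remains to bound the $q_i$ by $\tau$. We may assume that all scalar products
among the countably many vectors $g\,b(g')$, $gp_i$ and $gq_i$ converge. Their
limits define a Hilbert space on which $\Gamma_0$ acts unitarily and (\ref{coc})
holds, and we now work in this space. Let $\bar q_i$ be the projection of $q_i$ on
the invariant vectors. Put $v_i(y)=g(q_i-\bar q_i)$ for any $g\in\Gamma_0$ with
$ge_i=y$.

Since $\Gamma_0$ is doubly transitive, $\langle v_i(y),v_j(y')\rangle$ has the same
value for all $y\ne y'$. The averages of $v_i(y)$ over large sets therefore
converge to an invariant vector, which must be zero. So that common value is
zero. The $v_i(y)$ thus span a space $l_2(X)\otimes\mathcal M$, in which
$v_i(y)=1_y\otimes v_i$ and $\Gamma_0$ permutes the sites.

Let $\beta_i$ be the projection of $b(U_i)$ on the invariant vectors, and $b_1(g)$
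the projection of $b(g)$ on $l_2(X)\otimes\mathcal M$. The invariant part of $b(g)$
is additive in $g$ and vanishes on elements of finite order, so it equals
$\sum_ih_i(g)\beta_i$. The function $D(g,y)=b_1(g)(gy)\in\mathcal M$ obeys
\[
D(gg',y)=D(g,g'y)+D(g',y),
\]
as does $\Delta$. On the stabiliser of a site it is additive, so there it equals
$\Lambda h(g)=\Lambda\Delta$ for a real-linear map
$\Lambda:\mathbb R^d\to\mathcal M$. By transitivity
\[
D(g,y)=\Lambda\Delta(g,y)+\chi(gy)-\chi(y)
\]
for some $\chi:X\to\mathcal M$. Applying (\ref{tracer}) to each real component, we
get $\sum_i\|b_1(U_i)\|^2\ge f\sum_i\|\Lambda e_i\|^2$.

Since $2q_i$ was a spectral component of $b(Y_i^2)$, and $Y_i^2$ fixes $e_i$,
\[
\|q_i\|^2=\tfrac12\langle q_i,b(Y_i^2)\rangle
=\langle\bar q_i,\beta_i\rangle+\langle v_i,\Lambda e_i\rangle .
\]
The Schwarz inequality gives $\|q_i\|^2\le\|\beta_i\|^2+\|\Lambda e_i\|^2$. Let
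$b_\perp$ be the part of $b$ orthogonal to both subspaces. Together with
(\ref{bath}) and (\ref{curv}), we have shown that
\begin{equation}\label{final}
\tau\ge f\int k^2\nu_++(1-f)\sum_i\|\beta_i\|^2+\sum_i\|b_\perp(U_i)\|^2
\ge f\kappa .
\end{equation}
With the upper bound this proves (\ref{main}). Under (\ref{win}) we must then have
equality in (\ref{bath}), which is the statement about $n(k)$.

Equality in (\ref{final}) also yields (\ref{amp}). For a vector $\xi$, let $|\xi|$
be the function giving the norm of its component with a given set $A$ and a given
position of the tagged hole. Then
\[
2d+E_B[\alpha]/N_h=\sum_i\big\||U_i\psi|-|\psi|\big\|^2 .
\]
We now know that every $\beta_j$ vanishes and that, in the limit, $b=b(U_i)$ lies
in $l_2(X)\otimes\mathcal M$. So for any $\zeta>0$ there is a fixed finite $S$ with
$\limsup\|\Pi_Sb\|\le\zeta$.

Moreover, $b$ has vanishing weight on any set of configurations on which $\psi$ has
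norm $O(1/\ell)$. To see this, note that $p_j\to0$, because in the limit
$\|p_j\|^2=\langle p_j,\beta_j\rangle$. With $n=R-1$, Eqs.~(\ref{drift}) and
(\ref{inv}) then give
\[
q_j\approx q_j-p_j\approx(\ell/n)(1-Y_j^{-n}U_j^n)\psi .
\]
The permutation $Y_j^{-n}U_j^n$ does not move the hole, so the last vector is
pointwise at most $3K^2|\psi|$. As $K^2/\ell\to0$, the assertion holds for $q_j$ and
for each fixed $gq_j$. It holds for $b$ because $b$ lies in their closed span.

Apply this to the set where $|b|>\zeta\ell|\psi|$ or $|(1-\Pi_S)\psi|>\zeta|\psi|$.
On that set we use $\ell\big||U_i\psi|-|\psi|\big|\le|b|$, whose contribution
vanishes. Off it, expanding $|\psi+b/\ell|^2$ gives
\[
\ell\big||U_i\psi|-|\psi|\big|\le2|\Pi_Sb|+3\zeta|b| .
\]
Since $\zeta$ is arbitrary, (\ref{amp}) follows and ii) is proved.

Finally we deduce iii). Suppose that $\ep_N(\delta)=\ep_F(\delta)$ along a sequence
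with $N\to\infty$ and $\lambda\le N\delta\le\lambda'$, for some constant $\lambda'$.
The convex function $\delta\ep_N$ lies below the differentiable function
$\delta\ep_F$ and touches it at this point. It therefore lies above the tangent
there, whose slope is $(1+2/d+o(1))\kappa\delta^{2/d}$. Evaluating at a density in
the window (\ref{win}) gives $f\ge(1+2/d)\lambda^{2/d}$, which contradicts
$\lambda>\lambda_d$.

For $\lambda'/N\le\delta\le1/2$ we use i) and the bound $\ep_B\le2d\delta$ given by
uniform amplitudes. If $\lambda'$ is large, it suffices to know that
$\ep_F-2d\delta\ge C^{-1}\delta^{2/d}$ on $(0,1/2]$. This holds at small $\delta$
because $\ep_F\sim\kappa\delta^{2/d}$, with $\kappa=2\pi>4$ when $d=2$. By continuity
we then need only $\ep_F>2d\delta$. Now $1-\ep_F/(2d)$ is the mean of
$d^{-1}\sum_i\cos k_i$ over the fraction $\delta$ of the zone where this function is
largest. For $d=2$ its distribution is the square-lattice density of states on
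$[-1,1]$, which is even and strictly decreasing away from zero. That mean is
therefore less than the value $1-\delta$ for a uniform distribution. For $d>2$ the
function is an average of two-dimensional ones, so the mean can only be smaller.
This completes the proofs.

Earlier work on the stability of the Nagaoka state deals mostly with $N=2$. One
flipped spin destabilises it for $\delta>0.49$ on the square lattice and for
$\delta>0.32$ on the cubic lattice \cite{ska}, so on these lattices the restriction
$\delta\le1/2$ in iii) can be dropped. Better trial states lower the first figure
to $0.251$ \cite{wum}. Katsura and Tanaka \cite{kt} extended the one-hole theorem to
SU($N$), and noted that this threshold carries over unchanged. We know of no earlier
proven threshold that decreases with $N$, although series expansions \cite{so} and
exact diagonalisation \cite{bn} both show the ferromagnetism weakening as $N$ grows.
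For the energy at finite doping the known bounds were $\ep_B\le\ep_N\le\ep_F$
\cite{bcsp}. Statements i) and iv) fix its order as
$\ep_B+\min(\delta,1/N)^{2/d}$ for every $N$, including $N=2$, and ii) fixes the
constant in the window (\ref{win}).

Several of the ideas used here are borrowed. The cancellation of the sign by the
spin background is the proposal of Ref.~\cite{lz}. Bosonic holes in a Fermi sea of
flavours are familiar from slave-boson theory \cite{kl}. The fifteen puzzle was
applied to Nagaoka's theorem in Ref.~\cite{bsl}. Bounds like (\ref{len}), and the
motion of a single tile, are standard in the study of its mixing time \cite{puz}.
The use of cocycles such as (\ref{coc}) follows the harmonic analysis of amenable
groups \cite{sh}, and the proof of (\ref{inv}) is a variant of Mautner's argument.

In conclusion, the picture of Long and Zotos is correct for large $N$ once $\delta$
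is well above $1/N$. In the window (\ref{win}) the mean spin overlap of the ground
state is
\[
\frac{E}{E_B[\alpha]}=1-\Big(\frac{f\kappa}{2d}+o(1)\Big)N^{-2/d},
\]
which on the square lattice is $1-\pi/[2(\pi-1)N]$ to leading order. This reduction
accounts for the whole excess over the bosonic energy, and the error in the hole
amplitudes contributes a vanishing fraction of it. Well below $1/N$ the surroundings
of a hole are instead ferromagnetic, and its energy is of Fermi order. Two questions
are left open. Statements ii) and iii) are asymptotic in $N$, so they do not explain
the numerical size of the overlaps at $N=2$. Also, iv) shows that $1/N$ is the scale
on which the local magnetic order changes, but we have not proved that the
ferromagnet is saturated below $\lambda_d/N$.

\end{document}
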